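\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Stability of the Dirichlet spectrum near the ball]{A short proof of the sharp quantitative stability of the Dirichlet spectrum near the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\Rn$ be an open set with the measure of the unit ball $B$. Bucur, Lamboley, Nahon and Prunier proved that each Dirichlet eigenvalue of $\Om$ differs from that of $B$ by at most a multiple of the square root of the Saint-Venant deficit, and that the bound becomes linear for a simple eigenvalue of $B$ or for the sum over a cluster. Their proof of the linear bound rests on the regularity theory of a vectorial free boundary problem. We give a direct proof, which also improves the dependence on the order of the eigenvalue. We carry the eigenfunctions of $B$ over to $\Om$ by multiplying them by the ratio of the two torsion functions, and we control the errors by two integrations by parts and Talenti's comparison principle. As in the original proof, the quantitative Saint-Venant inequality is taken as known.
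\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
Fix $n\ge2$. Let $B$ be the unit ball of $\Rn$ centered at the origin, let $\om_n=|B|$, and let
\[\A=\{\Om\subset\Rn \text{ open}:\ |\Om|=\om_n\}.\]
For an open set $\Om$ of finite measure, $\lb_1(\Om)\le\lb_2(\Om)\le\dots$ are the eigenvalues of the Dirichlet Laplacian, repeated according to multiplicity. The torsion function $w_\Om\in H^1_0(\Om)$ solves $-\Delta w_\Om=1$ in $\Om$, and the torsional rigidity is
\[T(\Om)=\int_\Om w_\Om=\int_\Om|\nabla w_\Om|^2 .\]
In $\A$, the ball minimizes $\lb_1$ (Faber-Krahn) and maximizes $T$ (Saint-Venant). We are interested in how far the spectrum of $\Om$ can be from that of $B$ when one of these inequalities is almost an equality.

The first bounds, by a small power of $\lb_1(\Om)-\lb_1(B)$, are due to Bertrand and Colbois \cite{BC06} and to Mazzoleni and Pratelli \cite{MP19}. The sharp powers were found by Bucur, Lamboley, Nahon and Prunier \cite{BLNP}. The power is $\frac12$ for an arbitrary eigenvalue, and it is $1$ for the sum $\sum_{i=k}^l\lb_i$ when
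\begin{equation}\label{eq:cluster}
\lb_{k-1}(B)<\lb_k(B)=\dots=\lb_l(B)<\lb_{l+1}(B)
\end{equation}
(with the convention $\lb_0(B)=0$).

The linear bound is the hard part. It is obtained in \cite{BLNP} by showing that the ball minimizes $T^{-1}+\delta\sum_{i=k}^l\lb_i$ for small $\delta$ of either sign. This requires the existence of a minimizer, Lipschitz and non-degeneracy estimates, a blow-up analysis, an improvement of flatness for a vectorial free boundary problem, higher regularity, and a study of second shape derivatives. We know of no other proof. The one given here needs none of these steps and works directly on an arbitrary open set.

\smallskip
\noindent{\bf Strategy.} Write an eigenfunction of the ball as $U=w_B\phi$, with $\phi$ smooth, and extend $\phi$ to $\Rn$. Then $w_\Om\phi$ belongs to $H^1_0(\Om)$, however rough $\Om$ is, and
\begin{equation}\label{eq:ground}
\int|\nabla(w_\Om\phi)|^2=\int\big(w_\Om\phi^2+w_\Om^2|\nabla\phi|^2\big).
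\end{equation}
The right-hand side is a quadratic polynomial in $w_\Om$ and contains no derivative of $w_\Om$. We can therefore expand in powers of $w_\Om-w_B$, instead of expanding in a deformation of the boundary. Two facts make the expansion useful.
\begin{itemize}
\item The second order terms are bounded by the deficit $T(B)-T(\Om)$. This follows from the quantitative Saint-Venant inequality, two integrations by parts and the Sobolev inequality.
\item After summation over a cluster, the first order term is the integral of $w_\Om-w_B$ against a \emph{radial} function. By Talenti's comparison principle, such an integral is also bounded by the deficit.
\end{itemize}
An elementary Hilbert space lemma then gives the upper and the lower bound on the sum of the eigenvalues at the same time.

\smallskip
\noindent{\bf Related work.} The only non-classical result we use is the quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV15}, in the same form as in \cite{BLNP}. Guerra, Machado and Ramos \cite{GMR26} have recently proved it without a selection principle.

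Allen, Kriventsov and Neumayer \cite{AKN23,AKN25} showed that, for bounded sets, the deficit controls the squared $L^2$ distance between eigenfunctions and between resolvents. Their results contain, for such sets, $L^2$ bounds of the type stated in Proposition \ref{prop:torsion} and in \eqref{eq:residual}. They also expand the resolvent of $\Om$, applied to an eigenfunction of $B$, in the eigenbasis of $\Om$, as we do. Their proofs use free boundary regularity, and we do not rely on them.

Several of our tools are old. Test functions of the form $w_\Om\phi$ are standard in the theory of $\gamma$-convergence \cite{DG94}, and \eqref{eq:ground} is the ground state representation familiar from the theory of landscape functions \cite{ADFJM19}. Identity \eqref{eq:first} is a truncated form of the classical comparison between torsional rigidity and polar moment of inertia \cite{DW48}. Lemma \ref{lem:trace} is a residual bound of Kato-Temple type \cite{K49}. Our proof of the square root bound is a shortened variant of the one in \cite{BLNP}, which is based on Bucur's estimate for nested sets \cite{B03}.

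\subsection{Main results}
We denote by $B_\Om$ a ball with the same measure as $\Om$. The first result holds for every eigenvalue.

\begin{theorem}\label{th:sqrt}
There is $C_n>0$ such that, for all $k\geq1$ and all nonempty open sets $\Om\subset\Rn$ of finite measure,
\[|\lb_k(\Om)-\lb_k(B_\Om)|\le C_nk^{1+\frac4n}\lb_1(\Om)^{\frac12}|\Om|^{\frac12}\big(T(\Om)^{-1}-T(B_\Om)^{-1}\big)^{\frac12}.\]
\end{theorem}

The second one is the linear bound. As in \cite{BLNP}, it involves the spectral gap
\[g_n(k)=\min\Big\{1,\ \inf_{i:\lb_i(B)\ne\lb_k(B)}|\lb_i(B)-\lb_k(B)|\Big\}.\]

\begin{theorem}\label{th:lin}
There is $C_n>0$ such that, for all $1\le k\le l$ satisfying \eqref{eq:cluster} and all nonempty open sets $\Om\subset\Rn$ of finite measure,
\[\Big|\sum_{i=k}^l\big(\lb_i(\Om)-\lb_i(B_\Om)\big)\Big|\le C_n\frac{k^{2+\frac{10}n}}{g_n(k)}\,|\Om|\,\big(T(\Om)^{-1}-T(B_\Om)^{-1}\big).\]
\end{theorem}

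Theorem \ref{th:sqrt} is \cite[Theorem 1.1]{BLNP}, where the power of $k$ is $2+\frac4n$. Theorem \ref{th:lin} contains both \cite[Theorem 1.2]{BLNP} (the case $k=l$, with the power $4+\frac8n$) and \cite[Theorem 1.3]{BLNP} (the general case, with the power $6+\frac{10}n$). Our powers are smaller in all three cases.

\subsection{Outline of the paper}
Section \ref{sec:prelim} lists the known results we use and proves two simple lemmas. Theorems \ref{th:sqrt} and \ref{th:lin} are proved in Sections \ref{sec:sqrt} and \ref{sec:lin}. In Section \ref{sec:cons} we recover the bounds in terms of $\lb_1(\Om)-\lb_1(B)$ and the reverse Kohler-Jobin inequality.

\section{Some preliminary estimates}\label{sec:prelim}

We write $a\lesssim b$ when $a\le Cb$ with $C$ depending only on $n$. Functions in $H^1_0$ are extended by zero. Integrals and norms are taken over $\Rn$ unless otherwise indicated, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Rn)$. For $f\in L^2(\Rn)$, we let $R_\Om f\in H^1_0(\Om)$ be the solution of $-\Delta u=f$ in $\Om$. The operator $R_\Om$ is compact, self-adjoint and nonnegative on $L^2(\Rn)$, and its nonzero eigenvalues are
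\[\mu_i(\Om):=1/\lb_i(\Om).\]
Both theorems are invariant under dilations and translations, so from now on $\Om\in\A$. We set
\[D:=T(B)-T(\Om)\in[0,T(B)].\]

\smallskip
\noindent{\bf Classical estimates.} By the Faber-Krahn inequality, $\lb_1(\Om)\ge\lb_1(B)\ge1$. The inequalities of Li-Yau \cite{LY83} and Cheng-Yang \cite[Theorem 3.1]{CY07}, which extend from smooth bounded domains to $\A$ by exhaustion, give
\begin{equation}\label{eq:growth}
i^{\frac2n}\lesssim\lb_i(\Om)\lesssim i^{\frac2n}\lb_1(\Om)\qquad\text{for all }i\ge1 .
\end{equation}
Using $w_\Om$ in the Rayleigh quotient and the Cauchy-Schwarz inequality, we get $\lb_1(\Om)T(\Om)\le\om_n$. Hence
\begin{equation}\label{eq:deficits}
D\le\lb_1(\Om)D\le\om_nT(B)\big(T(\Om)^{-1}-T(B)^{-1}\big).
\end{equation}
Talenti's comparison principle \cite{Tal76} states that the symmetric decreasing rearrangement of $w_\Om$ satisfies
\begin{equation}\label{eq:talenti}
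w_\Om^*\le w_B=\frac{(1-|x|^2)_+}{2n}.
\end{equation}
Finally, the Dirichlet heat kernel $K_t(x,y)$ of an open set is nonnegative, increases with the set, and is at most $(4\pi t)^{-n/2}$; see \cite{D89}.

\smallskip
\noindent{\bf The quantitative Saint-Venant inequality.} The following result is proved in \cite{BDV15}; see also \cite{GMR26}.

\begin{theorem}\label{th:QSV}
For every $\Om\in\A$ we have $\min_{x\in\Rn}|\Om\Delta(B+x)|^2\lesssim T(B)-T(\Om)$.
\end{theorem}

We translate $\Om$ once and for all so that
\begin{equation}\label{eq:centered}
|\Om\Delta B|\lesssim\sqrt D .
\end{equation}

\smallskip
\noindent{\bf Eigenfunctions of the ball.} Set $q:=nw_B=\frac12(1-|x|^2)_+$.

\begin{lemma}\label{lem:ball}
Let $U$ be an $L^2$-normalized eigenfunction of $B$ with eigenvalue $\lb$. There is $\phi\in\C^2_c(\Rn)$ such that $U=q\phi$ and
\[\|\phi\|_{\C^2(\Rn)}^2\lesssim\lb^{\frac n2+3},\qquad\|\phi\|_{\C^3(\ov B)}^2\lesssim\lb^{\frac n2+4}.\]
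\end{lemma}

\begin{proof}
Fix an even integer $s>4+\frac n2$. Iterating the elliptic estimate $\|U\|_{H^{j+2}(B)}\le C_{n,j}\|\Delta U\|_{H^j(B)}$ gives $\|U\|_{H^s(B)}\lesssim\lb^{s/2}$. For $a\le4$, the Gagliardo-Nirenberg inequality with $\theta=(a+\frac n2)/s$ yields
\[\|U\|_{\C^a(\ov B)}\lesssim\|U\|_{H^s(B)}^\theta\|U\|_2^{1-\theta}\lesssim\lb^{\frac n4+\frac a2}.\]
Let $\phi=U/q$ in $B$. Since $U$ vanishes on $\partial B$, for $x\in B\setminus\{0\}$ and $\hat x=x/|x|$ we have
\[\phi(x)=-\frac2{1+|x|}\int_0^1\hat x\cdot\nabla U\big(\hat x+t(x-\hat x)\big)\,dt .\]
Using this formula away from the origin, and $q\gtrsim1$ near the origin, we get $\|\phi\|_{\C^a(\ov B)}\lesssim\|U\|_{\C^{a+1}(\ov B)}$ for $a\le3$. It remains to apply a bounded extension operator from $\C^2(\ov B)$ to $\C^2_c(\Rn)$.
\end{proof}

\smallskip
\noindent{\bf Sums of eigenvalues.} The next lemma computes the sum of a group of eigenvalues from approximate eigenvectors, with a quadratic error.

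\begin{lemma}\label{lem:trace}
Let $S$ be a bounded self-adjoint operator on a real Hilbert space, with an orthonormal basis of eigenvectors $(f_i)$ and eigenvalues $(\sigma_i)$. Let $\gamma>0$ and let $I$ be a set of $m$ indices such that $|\sigma_i|\le\gamma$ for $i\in I$ and $|\sigma_i|\ge\gamma$ for $i\notin I$. Then, for every orthonormal family $U_1,\dots,U_m$,
\[\Big|\sum_{i\in I}\sigma_i-\sum_{j=1}^m\langle SU_j,U_j\rangle\Big|\le\frac2\gamma\sum_{j=1}^m\|SU_j\|^2 .\]
\end{lemma}

\begin{proof}
The numbers $t_i=\sum_j\langle f_i,U_j\rangle^2$ lie in $[0,1]$ and have sum $m$, so that $\sum_{i\in I}(1-t_i)=\sum_{i\notin I}t_i$. The left-hand side of the inequality is therefore
\[\Big|\sum_{i\in I}\sigma_i(1-t_i)-\sum_{i\notin I}\sigma_it_i\Big|\le\sum_{i\notin I}(\gamma+|\sigma_i|)t_i\le\frac2\gamma\sum_i\sigma_i^2t_i=\frac2\gamma\sum_{j=1}^m\|SU_j\|^2.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{th:sqrt}: the square root bound}\label{sec:sqrt}

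We compare both $\Om$ and $B$ with their union.

\begin{proposition}\label{prop:sqrt}
We have $\|w_\Om-w_B\|_1\lesssim\sqrt D$ and, for every $l\ge1$,
\[\sum_{i=1}^l|\mu_i(\Om)-\mu_i(B)|\lesssim l\sqrt D .\]
\end{proposition}

\begin{proof}
Let $V=\Om\cup B$ and let $W$ be either $\Om$ or $B$. By the Saint-Venant inequality and \eqref{eq:centered},
\[T(V)-T(W)\le D+T(B)\Big[\Big(1+\frac{|\Om\setminus B|}{\om_n}\Big)^{1+\frac2n}-1\Big]\lesssim\sqrt D .\]
Since $w_V\ge w_W$, the left-hand side equals $\|w_V-w_W\|_1$. The first claim follows by the triangle inequality.

Let $f_1,\dots,f_l$ be the first $l$ orthonormal eigenfunctions of $V$, and let $K_t$ be its heat kernel. Taking $t=1/\lb_l(V)$, and using $\lb_l(V)\le\lb_l(B)\lesssim l^{2/n}$, we find
\[\sum_{i=1}^lf_i(x)^2\le e\,K_t(x,x)\lesssim l .\]
The operator $R_V-R_W$ has a nonnegative kernel $\Gamma$, the difference of the two Green functions, and $\iint\Gamma=T(V)-T(W)$. By Ky Fan's maximum principle, $\sum_{i\le l}\mu_i(W)\ge\sum_{i\le l}\langle R_Wf_i,f_i\rangle$. Therefore
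\[\sum_{i=1}^l\big(\mu_i(V)-\mu_i(W)\big)\le\iint\Gamma(x,y)\sum_{i=1}^lf_i(x)f_i(y)\,dx\,dy\lesssim l\sqrt D .\]
Each term on the left is nonnegative because $W\subset V$, so the second claim also follows by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sqrt}]
By Proposition \ref{prop:sqrt} and \eqref{eq:growth},
\[|\lb_k(\Om)-\lb_k(B)|=\lb_k(\Om)\lb_k(B)\,|\mu_k(\Om)-\mu_k(B)|\lesssim k^{1+\frac4n}\lb_1(\Om)^{\frac12}\big(\lb_1(\Om)D\big)^{\frac12},\]
and we conclude with \eqref{eq:deficits}.
\end{proof}

\section{Proof of Theorem \ref{th:lin}: the linear bound}\label{sec:lin}

Throughout this section we use the notation
\[p:=nw_\Om,\qquad q=nw_B,\qquad v:=p-q,\qquad N:=\int_{\Om\setminus B}p+\int_{B\setminus\Om}q=\int_{\Om\Delta B}|v| .\]
We first show that $\|v\|_2^2$ and $N$ are of order $D$, and then that the same is true of the integral of $v$ against a radial function. These two estimates show that the eigenfunctions of $B$ are good approximate eigenvectors of $R_\Om$, and Lemma \ref{lem:trace} finishes the proof.

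\subsection{Second order terms}

\begin{proposition}\label{prop:torsion}
We have $\|v\|_2^2+N\lesssim D$.
\end{proposition}

\begin{proof}
Consider the Lipschitz vector field $X(x)=x/\max\{1,|x|\}$. It satisfies
\[|X|^2=1-2q,\qquad\nabla q=-X\one_B,\qquad0\le\dv X\le n,\qquad\dv X=n\ \text{ in }B .\]
Let $F:=\nabla p+X\one_\Om$. Then $\nabla v=F-X(\one_\Om-\one_B)$. Since $v\ge0$ on $\Om\setminus B$ and $v\le0$ on $B\setminus\Om$, we get
\begin{equation}\label{eq:gradv}
v\nabla v=vF-X|v|\one_{\Om\Delta B}.
\end{equation}
Both $p$ and $v^2$ belong to $W^{1,1}(\Rn)$, which justifies the integrations by parts below.

\smallskip
\noindent{\bf Step 1. Estimate of $F$.} We have $\int|\nabla p|^2=n^2T(\Om)$ and
\[\int X\cdot\nabla p=-\int p\dv X=-n^2T(\Om)+\int_{\Om\setminus B}p\,(n-\dv X).\]
Moreover, since $|\Om|=|B|$ and $\int_B|X|^2=\int|\nabla q|^2=n^2T(B)$,
\[\int_\Om|X|^2=|B|-2\int_{\Om\cap B}q=n^2T(B)+2\int_{B\setminus\Om}q .\]
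As $\nabla p=0$ a.e.\ outside $\Om$, expanding the square gives
\begin{equation}\label{eq:first}
\|F\|_2^2=n^2D+2\int_{\Om\setminus B}p\,(n-\dv X)+2\int_{B\setminus\Om}q\ \le\ n^2D+2nN .
\end{equation}

\smallskip
\noindent{\bf Step 2. Estimate of $N$.} Take the scalar product of \eqref{eq:gradv} with $X$ and integrate by parts:
\[\int_{\Om\Delta B}|X|^2|v|=\int vX\cdot F+\frac12\int v^2\dv X .\]
On $\Om\Delta B$ we have either $q=0$ or $q=|v|$, so $|X|^2|v|\ge|v|-2v^2$ there. Hence
\[N\le\|v\|_2\|F\|_2+\Big(\frac n2+2\Big)\|v\|_2^2 .\]
By \eqref{eq:first}, $\|v\|_2\|F\|_2\le n\|v\|_2^2+\frac1{4n}\|F\|_2^2\le n\|v\|_2^2+\frac n4D+\frac12N$. Absorbing the last term and using \eqref{eq:first} again, we obtain
\begin{equation}\label{eq:garding}
N+\|F\|_2^2\lesssim D+\|v\|_2^2 .
\end{equation}

\smallskip
\noindent{\bf Step 3. Estimate of $v$.} Apply the Sobolev inequality $\|f\|_{n/(n-1)}\lesssim\|\nabla f\|_1$ to $f=v^2$. By \eqref{eq:gradv} and \eqref{eq:garding},
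\[\|v\|_{\frac{2n}{n-1}}^2\lesssim\int|v\nabla v|\le\|v\|_2\|F\|_2+N\lesssim D+\|v\|_2^2 .\]
Proposition \ref{prop:sqrt} gives $\|v\|_1^2\lesssim D$, so by H\"older's inequality
\[\|v\|_2^2\le\|v\|_1^{\frac2{n+1}}\|v\|_{\frac{2n}{n-1}}^{\frac{2n}{n+1}}\lesssim D^{\frac1{n+1}}\big(D+\|v\|_2^2\big)^{\frac n{n+1}} .\]
This implies $\|v\|_2^2\lesssim D$, and then $N\lesssim D$ by \eqref{eq:garding}.
\end{proof}

\subsection{First order terms}
For a general bounded function $G$, Proposition \ref{prop:torsion} only bounds $\int_BGv$ by a multiple of $\sqrt D$. The next proposition improves this when $G$ is radial. It takes the place of the fact that the ball is a critical point of $\sum_{i=k}^l\lb_i$.

\begin{proposition}\label{prop:radial}
If $G\in\C^2(\ov B)$ is radial, then $\displaystyle\Big|\int_BGv\Big|\lesssim\|G\|_{\C^2(\ov B)}D$.
\end{proposition}

\begin{proof}
Let $c$ be the value of $G$ on $\partial B$. Since $\nabla G(0)=0$, we have $|\nabla G(x)|\le L|x|$ with $L\lesssim\|G\|_{\C^2(\ov B)}$. The two functions $H_\pm=Lq\pm(G-c)\one_B$ are thus radially nonincreasing and nonnegative. By the Hardy-Littlewood rearrangement inequality and \eqref{eq:talenti},
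\[\int H_\pm p\le\int H_\pm p^*\le\int H_\pm q .\]
In other words $\int H_\pm v\le0$, that is,
\[\Big|\int_B(G-c)v\Big|\le-L\int qv=\frac L2\Big(\|v\|_2^2+\int(q^2-p^2)\Big).\]
Since $0\le p^*\le q\le\frac12$, we have
\[\int(q^2-p^2)=\int(q-p^*)(q+p^*)\le\int(q-p^*)=nD .\]
Finally, $|\int_Bv|=nD+\int_{\Om\setminus B}p\le nD+N$. We conclude with Proposition \ref{prop:torsion}.
\end{proof}

\subsection{Transplanting the eigenfunctions of the ball}
Let $k\le l$ satisfy \eqref{eq:cluster}, and set
\[\lb:=\lb_k(B),\qquad m:=l-k+1,\qquad S:=R_\Om-\lb^{-1}\mathrm{Id}.\]
Let $U_1,\dots,U_m$ be an orthonormal basis of the eigenspace $E$ of $B$ associated with $\lb$.

\begin{proposition}\label{prop:transplant}
We have
\begin{align}
\lb^2\sum_{j=1}^m\|SU_j\|_2^2&\lesssim m\lb^{\frac n2+3}D,\label{eq:residual}\\
\lb^2\Big|\sum_{j=1}^m\langle SU_j,U_j\rangle\Big|&\lesssim m\lb^{\frac n2+4}D.\label{eq:diagonal}
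\end{align}
\end{proposition}

\begin{proof}
Let $U$ be one of the $U_j$. Write $U=q\phi$ as in Lemma \ref{lem:ball}, and let $M=\|\phi\|_{\C^2(\Rn)}$, so that $M^2\lesssim\lb^{\frac n2+3}$. We compare $\lb R_\Om U$ with $p\phi$, by setting
\[z:=p\phi-\lb R_\Om U\in H^1_0(\Om).\]

\smallskip
\noindent{\bf Step 1. Proof of \eqref{eq:residual}.} Since $-\Delta p=n$ in $\Om$,
\[-\Delta(p\phi)=n\phi-2\dv(p\nabla\phi)+p\Delta\phi\qquad\text{in }\Om .\]
The same formula holds in $B$ with $q$ in place of $p$. The field $q\nabla\phi$ is Lipschitz and vanishes outside $B$, so in the sense of distributions
\[\lb U=n\phi\one_B-2\dv(q\nabla\phi)+q\Delta\phi\qquad\text{in }\Rn .\]
We subtract the two equations in $\Om$ and test against $z$:
\begin{equation}\label{eq:z}
\|\nabla z\|_2^2=n\int_{\Om\setminus B}\phi z+\int v\,(2\nabla\phi\cdot\nabla z+z\Delta\phi).
\end{equation}
To estimate the first term, let $\zeta=R_\Om\one_{\Om\setminus B}$. By the maximum principle $0\le\zeta\le p$, so $\|\nabla\zeta\|_2^2=\int_{\Om\setminus B}\zeta\le N$ and
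\[\int_{\Om\setminus B}|z|=\int\nabla\zeta\cdot\nabla|z|\le\sqrt N\,\|\nabla z\|_2 .\]
Also $\|z\|_2\le\|\nabla z\|_2$, because $\lb_1(\Om)\ge1$. Hence \eqref{eq:z} and Proposition \ref{prop:torsion} give
\begin{equation}\label{eq:zsmall}
\|z\|_2\le\|\nabla z\|_2\lesssim M\big(\sqrt N+\|v\|_2\big)\lesssim M\sqrt D .
\end{equation}
Since $\lb SU=v\phi-z$, we get $\lb\|SU\|_2\lesssim M\sqrt D$, and \eqref{eq:residual} follows.

\smallskip
\noindent{\bf Step 2. Proof of \eqref{eq:diagonal}.} Testing $-\Delta p=n$ against $p\phi^2$ gives
\[\int|\nabla(p\phi)|^2=\int\big(np\phi^2+p^2|\nabla\phi|^2\big),\]
which is \eqref{eq:ground}. Expanding $\|\nabla z\|_2^2$ and using the equation of $R_\Om U$, we then find
\[\lb^2\langle R_\Om U,U\rangle=\|\nabla z\|_2^2+\int\big(2\lb U\phi\,p-n\phi^2p-|\nabla\phi|^2p^2\big).\]
The same identity holds for $B$ in place of $\Om$. In that case $p$ becomes $q$, $z$ becomes $0$, and the left-hand side becomes $\lb$. Subtracting, we obtain
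\begin{equation}\label{eq:expansion}
\lb^2\langle SU,U\rangle=\int_BG_Uv+\Big[\|\nabla z\|_2^2-n\int_{\Om\setminus B}\phi^2p-\int|\nabla\phi|^2v^2\Big],
\end{equation}
where
\[G_U:=2\lb q\phi^2-n\phi^2-2q|\nabla\phi|^2\qquad\text{in }B .\]
By \eqref{eq:zsmall} and Proposition \ref{prop:torsion}, the absolute value of the bracket is $\lesssim M^2D$. By Lemma \ref{lem:ball}, $\|G_U\|_{\C^2(\ov B)}\lesssim\lb^{\frac n2+4}$.

It remains to see that $G:=\sum_jG_{U_j}$ is radial. In $B$ we have $\phi=U/q$, so for each $x\in B$ the map $U\mapsto G_U(x)$ is a quadratic form on $E$. Its trace is $G(x)$, which is therefore independent of the orthonormal basis. If $\rho$ is a rotation, then $(U_j\circ\rho)_j$ is another orthonormal basis of $E$, and $G_{U\circ\rho}=G_U\circ\rho$. Hence $G\circ\rho=G$. Summing \eqref{eq:expansion} over $j$ and applying Proposition \ref{prop:radial} to $G$ gives \eqref{eq:diagonal}.
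\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:lin}]
By \eqref{eq:growth}, $l^{2/n}\lesssim\lb\lesssim k^{2/n}$, so $m\le l\lesssim k$. Set
\[\sigma_i:=\mu_i(\Om)-\frac1\lb,\qquad\gamma:=\frac{g_n(k)}{4\lb^2},\qquad\eta:=\sum_{i=1}^{l+1}|\mu_i(\Om)-\mu_i(B)| .\]
Then $\sum_{i=k}^l|\sigma_i|\le\eta$, and $\eta^2\lesssim k^2D$ by Proposition \ref{prop:sqrt}. We claim that
\begin{equation}\label{eq:claim}
\lb^2\Big|\sum_{i=k}^l\sigma_i\Big|\lesssim\frac{k^{2+\frac{10}n}}{g_n(k)}D .
\end{equation}

If $\eta>\gamma$, the left-hand side is at most $\lb^2\eta^2/\gamma\lesssim k^{2+\frac8n}D/g_n(k)$, which is enough.

Suppose now that $\eta\le\gamma$, so that $|\sigma_i|\le\gamma$ for $k\le i\le l$. Since $g_n(k)\le1\le\lb$, we have $|\mu_i(B)-\lb^{-1}|\ge2\gamma$ whenever $\lb_i(B)\ne\lb$. Hence $\sigma_{l+1}\le-\gamma$ and, if $k\ge2$, $\sigma_{k-1}\ge\gamma$. The eigenvalues of $S$ are the nonincreasing sequence $(\sigma_i)$, together with the value $-\lb^{-1}<\sigma_{l+1}$ on the kernel of $R_\Om$. So Lemma \ref{lem:trace} applies with $I=\{k,\dots,l\}$. Combined with Proposition \ref{prop:transplant}, it gives
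\[\lb^2\Big|\sum_{i=k}^l\sigma_i\Big|\lesssim m\lb^{\frac n2+4}D+\frac{m\lb^{\frac n2+3}}\gamma D\lesssim\frac{m\lb^{\frac n2+5}}{g_n(k)}D\lesssim\frac{k^{2+\frac{10}n}}{g_n(k)}D .\]
This proves \eqref{eq:claim}.

To return to the eigenvalues of the Laplacian, we use the identity
\[\lb_i(\Om)-\lb=-\lb^2\sigma_i+\lb^2\lb_i(\Om)\sigma_i^2 .\]
With \eqref{eq:claim} and \eqref{eq:growth}, it yields
\[\Big|\sum_{i=k}^l\big(\lb_i(\Om)-\lb\big)\Big|\le\lb^2\Big|\sum_{i=k}^l\sigma_i\Big|+\lb^2\lb_l(\Om)\eta^2\lesssim\frac{k^{2+\frac{10}n}}{g_n(k)}D+k^{2+\frac6n}\lb_1(\Om)D .\]
The theorem follows from \eqref{eq:deficits}.
\end{proof}

\section{Discussion and consequences}\label{sec:cons}

\subsection{About the role of the quantitative Saint-Venant inequality}
Theorem \ref{th:QSV} is used only once, in the first display of the proof of Proposition \ref{prop:sqrt}. Without it, the same proof goes through with $D+|\Om\Delta B|^2$ in place of $D$ in the upper bounds. Thus classical tools alone show that, for every $\Om\in\A$ and every cluster \eqref{eq:cluster},
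\[\Big|\sum_{i=k}^l\big(\lb_i(\Om)-\lb_i(B)\big)\Big|\lesssim\frac{k^{2+\frac{10}n}}{g_n(k)}\,\lb_1(\Om)\big(T(B)-T(\Om)+|\Om\Delta B|^2\big).\]

\subsection{The Faber-Krahn deficit and the reverse Kohler-Jobin inequality}
The two corollaries below are due to \cite{BLNP} (the first with larger powers of $k$), and we deduce them in the same way. The second answers a question of van den Berg, Buttazzo and Pratelli \cite{BBP21}.

\begin{corollary}
For $\Om\in\A$, Theorems \ref{th:sqrt} and \ref{th:lin} remain true with $\lb_1(\Om)-\lb_1(B)$ in place of $T(\Om)^{-1}-T(B)^{-1}$.
\end{corollary}

\begin{proof}
The Kohler-Jobin inequality \cite{K78} states that $T(B)/T(\Om)\le(\lb_1(\Om)/\lb_1(B))^{\frac{n+2}2}$. If $\lb_1(\Om)\le2\lb_1(B)$, it gives $T(\Om)^{-1}-T(B)^{-1}\lesssim\lb_1(\Om)-\lb_1(B)$. Otherwise $\lb_1(\Om)\le2(\lb_1(\Om)-\lb_1(B))$, and both bounds follow directly from \eqref{eq:growth}.
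\end{proof}

\begin{corollary}
There is $\kappa_n>1$ such that the ball maximizes $T(\Om)\lb_1(\Om)^{1/\kappa_n}$ in $\A$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:lin} with $k=l=1$ and Bernoulli's inequality, there is $\kappa_n>1$ such that
\[\frac{\lb_1(\Om)}{\lb_1(B)}\le1+\kappa_n\Big(\frac{T(B)}{T(\Om)}-1\Big)\le\Big(\frac{T(B)}{T(\Om)}\Big)^{\kappa_n}.\qedhere\]
\end{proof}

\end{document}
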